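\documentclass[aps,prl,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Exact facet law for crystal mounds with weakly repelling steps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive the continuum limit of diffusion limited step flow on a circular
mound with a facet, in the limit of weak repulsion between steps. A facet of
radius $R$ descends with speed $c/R^3$, where $1/c=\pi^2/6-5/4$, and is
surrounded by a macroscopic step bunch. The resulting model needs no input from
step simulations and is solved in closed form. We prove that every
configuration in the ensemble of configurational continuum converges to this
solution, and we bound the error. The ordering of the ensemble, which that
method assumes, is shown to be false. For a cone, the continuum gradient flow
overestimates the facet radius by a factor which tends to $1.386$.
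\end{abstract}

\maketitle

A continuum model trades a large number of microscopic objects for a few
fields. This is harmless where many objects move in concert. Where a single
object controls the outcome, the field equations need an additional condition,
which only the microscopic dynamics can supply. One would like to have this
condition in macroscopic form, so that the microscopic problem need not be
solved at all.

The facet on top of a relaxing crystal mound is a well known example. Below the
roughening temperature the mound is a stack of atomic layers, bounded by steps
which exchange adatoms by diffusion \cite{BCF}. The top layer shrinks under its
line tension and disappears, the next one follows, and in this way the facet
descends and widens \cite{RV,Uwaha,Thurmer}. On the sloping sides, step flow
can be replaced by a partial differential equation \cite{MK}. For smooth trains
of straight steps such a replacement has been justified rigorously \cite{GLL}.
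The difficulty lies at the facet edge.

One way to treat the edge is to round the cusp of the surface free energy
\cite{rounding}, or to follow the gradient flow of the singular energy itself
\cite{Spohn,GKL}. This gives a closed model, but one which disagrees with step
simulations \cite{IK,MFAS}. A second way is to let the discrete model select
the continuum solution \cite{cone}. Margetis {\em et al.} \cite{MFAS} use the
simulated collapse times of the top steps, and Schneider {\em et al.}
\cite{SNM} couple the continuum to a layer of discrete steps. These schemes
agree with simulations, but they are not closed.

A third way is the configurational continuum of Israeli and Kandel \cite{IK}.
It evolves an ensemble of step configurations, displaced from each other by
fractions of the step height, and reads the positions of neighboring steps from
the envelope of the ensemble. It is exact if the configurations remain ordered,
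so that they define a height function. This was assumed rather than proved.
Moreover, the method retains the step height and the microscopic step
velocities, and gives no macroscopic law for the facet.

In this Letter we first show that the ordering assumption fails. We then obtain
an explicit facet law for circular mounds with weakly repelling steps, and
prove that all the configurations obey it. To our knowledge, neither this law
nor an error bound for a mound with collapsing steps has been published before.

We use the diffusion limited model of Ref.\ \cite{cone}, for $N$ concentric
steps of height $a$ and radii $r_1<\dots<r_N$. In dimensionless form,
\begin{align}
a\,r_i\dot r_i&=J_{i-1}-J_i\;,\qquad
J_i=\frac{\mu_i-\mu_{i+1}}{\ln(r_{i+1}/r_i)}\;,\qquad J_0=J_N=0\;,
\label{steps}\\
\mu_i&=\frac1{r_i}+\epsilon\left(\frac{2r_{i+1}}{r_i+r_{i+1}}\,m_i^3
-\frac{2r_{i-1}}{r_{i-1}+r_i}\,m_{i-1}^3\right).
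\label{mu}
\end{align}
Here $m_i=1/(r_{i+1}-r_i)$, $m_0=m_N=0$, and $\epsilon>0$ measures the
repulsion relative to the line tension. When $r_1$ reaches zero the top step is
removed and the others are renumbered. We write $u_i=r_i^2/2$, and note that
$\sum u_i$ is conserved.

The initial profile $h_0(r)$ is continuous. It equals $H_0$ for $r\le R_0$ and
zero for $r\ge L$, and on $[R_0,L]$ it is twice continuously differentiable
with $h_0'<0$. The configurations of the ensemble are labeled by
$0<\theta\le1$. Configuration $\theta$ has its $i$th step where $h_0$ crosses
the level $H_0-(i-1+\theta)a$, for every such level above zero. We take $a$
small enough that there are at least three steps. The ensemble is ordered if,
among the steps of all its configurations, a step at a lower level never has a
smaller radius.

{\em For every $\epsilon>0$ the ordering is violated at arbitrarily early
times.} Suppose first that $R_0>0$. The limiting configuration $\theta=0$ is
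configuration $\theta=1$ with an additional step at $R_0$. This step lowers the
chemical potential of its neighbor and affects no other. It therefore reduces
the flux which the neighbor sends outward. Hence the third step of $\theta=0$
starts at the same radius as the second step of $\theta=1$, but with a smaller
velocity. At any sufficiently small positive time it lags behind. By continuity
it does so also for small $\theta>0$, when its level is the lower of the two.

For $R_0=0$, as in the cone of Ref.\ \cite{IK}, the violation is caused by the
collapse of the top step. Take $\theta$ small and use $u=u_1$ as the
independent variable. The vector $X=(t,u_1+u_2,u_3,\dots,u_N)$ obeys
\[
dX/du=(-a,\,J_2,\,J_3-J_2,\dots)/J_1\;.
\]
Since $1/J_1\sim r_1\ln(r_2/r_1)$, the right side and its derivatives with
respect to $X$ are continuous up to $u=0$ and vanish there. Thus $X(u,\theta)$
is continuously differentiable, with $\partial_uX=0$ at $u=0$. The collapse
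time $t_c(\theta)$ is positive and tends to zero with $\theta$, so $t_c'>0$ for
some arbitrarily small $\theta$. Let $U$ be the value of $u_1$ in configuration
$\theta+\delta$ at the time $t_c(\theta)$. As $\delta\to0_+$, the equality of
the times gives $t_c'\delta=o(U)+o(\delta)$, and hence $\delta=o(U)$. The
values of $u_2$ in the two configurations then differ by $-U+o(U)<0$. The
second steps have exchanged their order.

The steps of the ensemble therefore do not lie on the graph of a height
function. The overhangs, which Ref.\ \cite{IK} mentions as a possibility,
always occur. What can still be true is that all the configurations stay close
to one macroscopic profile. We now show that for weak repulsion this profile is
\begin{equation}
h(r,t)=\begin{cases}H(t)\;,&r<R(t)\;,\\[2pt]
\tilde h(r,t)\equiv h_0(r)+t/r^3\;,&r>R(t)\;.\end{cases}
\label{profile}
\end{equation}
The facet expands from $R(0)=R_0$, and obeys
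\begin{equation}
\dot H=-\frac{c}{R^3}\;,\qquad
\int_0^R(h_0-H)\,r\,dr=\frac tR\;,\qquad
c=\frac1{\pi^2/6-5/4}=2.532\ldots
\label{law}
\end{equation}
The second relation expresses conservation of volume. With $k=c/2-1$ and
$W(R)=\int_{R_0}^Rr^2|h_0'|\,dr$, the solution is
\begin{equation}
t(R)=\frac1k\int_{R_0}^R\Big(\frac rR\Big)^{3/k}W(r)\,dr\;,\qquad
H=h_0(R)+\frac{W}{R^2}-\frac{2t}{R^3}\;.
\label{solution}
\end{equation}
Indeed, the expression for $H$ is the volume relation. The expression for $t$
gives $kt'=W-3t/R$, from which $dH/dR=-ct'/R^3$. Since $W$ increases, $3t/R<W$,
and so $t'>0$ for $R>R_0$. The profile has a jump at the facet edge, of height
\[
b=H-\tilde h(R,t)=kt'/R^2>0\;.
\]
This is a bunch containing a finite fraction of the steps. We call it the
cliff.

To state the result precisely, let $h_a(r,t)$ be $a$ times the number of steps
with radius larger than $r$. Let $H_a$ be its maximum, and let $\rho=r_2$ be
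the radius of the second step. {\em Suppose that $R_0>0$ and that
$r^4|h_0'(r)|$ is nondecreasing on $[R_0,L]$. Fix a time $T$ with $R(T)<L$.
There is a constant $C$ such that, for all sufficiently small $a$ and every
$\theta$,}
\begin{equation}
\limsup_{\epsilon\to0}\;\sup_{t\le T}\left\{\int_0^L|h_a-h|\,r\,dr
+|H_a-H|+(\rho-R)^2\right\}\le C\sqrt{a|\ln a|}\;.
\label{main}
\end{equation}

The condition on $h_0$ holds for truncated cones, paraboloids and spherical
caps. Its role is to limit the height of the cliff. Define
$n(r,t)=-r\partial_r\tilde h=r|h_0'|+3t/r^3$ and $g=n(R,t)-3b/k$. Along the
solution, $R\,d(t/R^3)/dR=b/k-3t/R^3$ and $R\,db/dR=n-(c+1)b/k$. These combine
to give
\[
R\,\frac{dg}{dR}+3\Big(1+\frac1k\Big)g=\frac{(R^4|h_0'|)'}{R^2}\ge0\;.
\]
Since $g>0$ initially, it follows that
\begin{equation}
b\le k\,n(R,t)/3\;.
\label{fast}
\end{equation}
In other words, the cliff advances at least three times as fast as the steps
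ahead of it.

The proof of (\ref{main}) has three parts. We find the motion of the steps as
$\epsilon\to0$, we average over the collapses of the top step, and we show that
the disturbances they cause cannot outrun the cliff.

We begin with the limit $\epsilon\to0$ at fixed $a$. Without repulsion the flux
on terrace $i$ would be
\begin{equation}
j_i=\frac{1/r_i-1/r_{i+1}}{\ln(r_{i+1}/r_i)}\;,\qquad
\frac1{r_{i+1}}\le j_i\le\frac1{r_i}\;,
\label{free}
\end{equation}
with $j_0=j_N=0$. One cannot simply replace $J_i$ by $j_i$, since steps would
then cross. Instead they form bunches. By a bunch we mean a maximal group of
$K\ge1$ steps with a common radius $r$. Let $j_{\rm in}$ and $j_{\rm out}$ be
the fluxes (\ref{free}) on its two sides, and put $A=j_{\rm in}-1/r$ and
$B=1/r-j_{\rm out}$. We claim that every sequence $\epsilon\to0$ has a
subsequence along which the collapse times converge and the radii converge
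uniformly. In the limit the radii are locally Lipschitz between collapses, and
\begin{align}
Ka\,r\dot r&=A+B&&\text{at almost every time,}\label{bunch}\\
(2K-1)B&\le(K+1)A&&\text{between collapses, if }K\ge2\;.\label{cohesion}
\end{align}
Inequality (\ref{cohesion}) is a necessary condition for a bunch to hold
together. A bunch containing the top step has $A<0<B$, so the top step must
travel alone. All other bunches have $A,B>0$. They move outward, and $\rho$ is
nondecreasing.

It suffices to prove the claim for one interval between collapses, with initial
radii whose limits are at least $R_0$. We stop at $t=T$, and provisionally also
if $r_2$ falls to $R_0/2$. In this part constants may depend on $a$, but not on
$\epsilon$. Put $m=\max m_i$, $\lambda_i=J_i-j_i$ and
$\Lambda_i=(r_{i+1}-r_i)/\ln(r_{i+1}/r_i)\in[r_i,r_{i+1}]$. The radii are
bounded, so $m$ is bounded away from zero. From (\ref{mu}),
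\[
\lambda_i/\Lambda_i=\epsilon\,m_i\left[2m_i^3-m_{i-1}^3-m_{i+1}^3+O(m^2)\right].
\]
Young's inequality, $4m_im_{i\pm1}^3\le m_i^4+3m_{i\pm1}^4$, then gives
\begin{equation}
\frac{|\lambda_i|}{\Lambda_i}\le C\epsilon\,m_im^3\;,\qquad
\frac{\lambda_i}{\Lambda_i}\ge\frac{3\epsilon}4
\left(2m_i^4-m_{i-1}^4-m_{i+1}^4\right)-C\epsilon m^3\;.
\label{young}
\end{equation}
Consider the bounded quantity $Z=\sum\alpha_ir_i$, with $\alpha_1=0$ and
$\alpha_{i+1}-\alpha_i=i(N-i)$. It obeys $a\dot Z=\sum J_i\beta_i$, where
$\beta_i=\alpha_{i+1}/r_{i+1}-\alpha_i/r_i$ and
$\beta_i\Lambda_i=i(N-i)+O(1/m_i)$. The term $j_1\beta_1$ is positive, and the
other $j_i\beta_i$ are bounded. Inserting (\ref{young}) and summing by parts,
we find $a\dot Z\ge\frac32\epsilon m^4-C\epsilon m^3-C$. Therefore
\begin{equation}
\epsilon\int m^4dt\le C\;,\qquad\epsilon\int m^3dt\le C\epsilon^{1/4}\;.
\label{apriori}
\end{equation}

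We also need a local version of this estimate. Take a block of steps
$l+1,\dots,l+K$ with $K\ge2$, and a strictly concave sequence with $\omega_0=0$
and $\omega_1,\dots,\omega_K>0$. The quantity
\[
Q=\sum_{i=1}^{K-1}\omega_i\Big[\frac iK\sum_{\nu=1}^Ku_{l+\nu}
-\sum_{\nu=1}^iu_{l+\nu}\Big]
\]
is a combination, with positive coefficients, of the gaps $u_{l+i+1}-u_{l+i}$
in the block. Suppose the block is narrow, while the widths of the adjoining
terraces are bounded away from zero. The factors $\Lambda_{l+i}$ inside it are
then nearly equal, so multiplying the weights by them preserves strict
concavity. Summing (\ref{young}) by parts now gives
\begin{equation}
a\dot Q\ge\frac{\epsilon}{C}\max_{0<i<K}m_{l+i}^4-C\epsilon m^3
+\sum_{i=1}^{K-1}\omega_i\Big[j_{l+i}-\Big(1-\frac iK\Big)j_l
-\frac iKj_{l+K}\Big].
\label{block}
\end{equation}

These estimates show, first, that steps do not collide when $\epsilon>0$. By
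(\ref{apriori}) the $\lambda_i$ are integrable in time, and so is
$j_1=-a\dot u_1-\lambda_1\ge0$. The radii would thus have limits at a first
collision. Let $Q$ be summed over the colliding blocks, so that $Q\to0$ and
$m\ge1/(CQ)$. Just before the collision, (\ref{block}) gives
$a\dot Q\ge\epsilon m^4/C-Cj_1$. If $j_1$ is bounded then $Q$ increases, which
is impossible. Otherwise $u_1\to0$ and $j_1=-a\dot u_1+O(\epsilon m^3)$, so
that $Q-Cu_1$ increases to zero. Then $Q\le Cu_1$ and
$j_1\le1/r_1\le Cm^{1/2}$, and again $Q$ increases.

Next, the power sums $\sum_iu_i^\nu$, $1\le\nu\le N$, have time derivatives
bounded by $C(1+j_1+\epsilon m^3)$. For small $\delta$, the integral of $j_1$
over the times at which $r_1<\delta$ is at most $a\delta^2/2+C\epsilon^{1/4}$.
At other times $j_1\le1/\delta$. The power sums are therefore equicontinuous as
$\epsilon\to0$. They determine the ordered radii continuously, so a uniformly
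convergent subsequence exists. We may assume that the stopping times converge
as well.

While terrace $i$ has positive width in the limit, (\ref{young}) and
(\ref{apriori}) show that $\int|\lambda_i|dt\to0$. In particular $u_1$
decreases strictly when it is small, and cannot vanish before the end of the
interval. On such a terrace $M_i=u_1+\dots+u_i$ obeys $a\dot M_i=-j_i$. Inside
a bunch, $M_i$ is the linear interpolant of its values on the two adjoining
terraces. Thus at each time the continuous function $M_i$ equals one of
finitely many functions, each differentiable with a locally bounded derivative
wherever it is used. The image under $M_i$ of a time interval then has measure
at most a constant times its length. Hence $M_i$ is locally Lipschitz, and
almost everywhere it has the derivative of the function it equals. This proves
(\ref{bunch}).

Finally, suppose the block is a bunch at time $t$. Then $Q(t)=0$, while $Q\ge0$
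at earlier times. Integrate (\ref{block}) over a short interval ending at $t$,
let $\epsilon\to0$, and shrink the interval. The result is
$\sum_i\omega_i[(K-i)A-iB]\ge0$, which becomes (\ref{cohesion}) as
$\omega_i\to i$. Since $r_2$ is nondecreasing in the limit, the provisional
stop does not occur for small $\epsilon$, and the next interval again starts
with radii at least $R_0$. This proves the claim.

It remains to prove the bound in (\ref{main}) for any such limiting motion.
From now on constants are independent of $a$ and $\theta$. We use the
coordinate $s=\ln r$, and write $\sigma=\ln\rho$, $s_L=\ln L$ and
$n_*=n(\rho,t)$. We fix a small $\delta$ with $\ln R(T)+4\delta<s_L$, and then
a much smaller $\delta_1$. We work on the initial time interval on which
\begin{equation}
\int_0^L|h_a-h|\,r\,dr\le\delta_1\;,\qquad\rho\ge R-\delta_1\;,
\label{bootstrap}
\end{equation}
and show at the end that it is all of $[0,T]$.

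The function $h_a$ is nonincreasing, and is within $a$ of $H_a$ for $r<\rho$.
On $[R_0,L]$ the slope of $\tilde h$ is bounded, and bounded away from zero.
For $a\le\delta_1$, (\ref{bootstrap}) therefore implies that
$|\rho-R|\le C\sqrt{\delta_1}$, that $H_a\le H+C\delta_1$, and that
$h_a\ge\tilde h(R,t)-C\sqrt{\delta_1}$ just outside $\rho$. In particular
$\sigma+3\delta<s_L$, and many steps remain. By (\ref{fast}), the height of the
bunch at $\rho$ is at most
\begin{equation}
D=k\,n_*/v\;,\qquad v=2.9\;.
\label{D}
\end{equation}

We now average over the collapses. The top step is a single island decaying
inside an outer step, as in Refs.\ \cite{RV,Uwaha,Thurmer}. Put $x=r_1/\rho$
and
\[
\Theta(x)=c\int_0^x\frac{\xi^2\ln(1/\xi)}{1-\xi}\,d\xi\;.
\]
Expansion of the denominator gives $\Theta(1)=c\sum_{\nu\ge3}\nu^{-2}=1$. This
is the origin of the constant $c$. From $a\,r_1\dot r_1=-j_1$ we obtain
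\[
a\,\frac{d\Theta}{dt}=-\frac c{\rho^3}+O(a\dot\sigma)\;,\qquad
a\,\frac{dx^2}{dt}=-\frac{2j_1}{\rho^2}+O(a\dot\sigma)\;.
\]
At a collapse $H_a$ drops by $a$, $\sigma$ jumps by some $\Delta\sigma\ge0$,
and both $\Theta$ and $x^2$ jump by $1+O(\Delta\sigma)$. Since $\sigma$ is
monotone and bounded,
\begin{equation}
H_a=H_0-\int_0^t\frac{c\,dt}{\rho^3}+O(a)\;,\qquad
I(t)\equiv\int_0^t\Big(\frac{j_1}{\rho^2}-\frac c{2\rho^3}\Big)dt=O(a)\;.
\label{average}
\end{equation}
Equations (\ref{bunch}) and (\ref{D}) give
$\dot\sigma\ge(j_1-1/\rho)/(\rho^2D)=(\dot I+k/\rho^3)/D$. The total variation
of $1/D$ is bounded, so integration by parts shows that $\int_0^tdI/D=O(a)$.
With a suitable constant $C_1$, the function $Y=\sigma-\int_0^tdI/D+C_1a$
therefore satisfies
\begin{equation}
\sigma\le Y\le\sigma+Ca\;,\qquad\dot Y\ge\frac v{\rho^3n_*}\;,
\label{Y}
\end{equation}
and its jumps are upward.

We turn to the region outside the cliff, where we must control the error
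$y=h_a-\tilde h$. We use a relative entropy with a moving weight, a device
borrowed from the theory of shock waves \cite{entropy}:
\begin{equation}
F=\int\chi(s-Y)\,\eta(y)\,r^2ds\;,\qquad
\eta(y)=\begin{cases}y^2/2\;,&y\ge0\;,\\2y^2\;,&y<0\;.\end{cases}
\label{F}
\end{equation}
The weight $\chi(\xi)$ vanishes for $\xi\le0$. For $\xi\ge0$ it is smooth,
concave and nondecreasing, equal to $\xi$ up to $\delta$ and constant beyond
$2\delta$. The asymmetry of $\eta$ is needed because the cliff of a cone is too
slow for the same argument with a symmetric $\eta$.

Let $\psi(s)\ge0$ be the difference between the linear interpolant of $e^{-s}$
at the step positions and $e^{-s}$ itself. Beyond the last step the interpolant
is taken constant. On terrace $i$ we have $\psi_s=1/r-j_i$, $y_s=n$ and
$r^2y_t=-1/r=\psi_{ss}$. At a bunch $\psi$ vanishes, and $\psi_s$ jumps from
$-A$ to $B$. For $s>\sigma$ the functions $\psi$, $\psi_s$ and $y$ are bounded.

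Across a bunch, $y$ drops from $y_-$ to $y_+=y_--Ka$. By (\ref{bunch}), the
motion of the bunch contributes $\chi\,(A+B)\langle\eta'\rangle$ to $\dot F$,
where $\langle\eta'\rangle$ is the mean of $\eta'$ over $[y_+,y_-]$. We have
\begin{align}
A\eta'(y_-)+B\eta'(y_+)-(A+B)\langle\eta'\rangle
&=Ka\int_0^1\eta''(y_--Ka\tau)\,[A(1-\tau)-B\tau]\,d\tau\nonumber\\
&\ge-2a(A+B)\;.
\label{jump}
\end{align}
For $K=1$ the inequality follows from $1\le\eta''\le4$. For $K\ge2$,
(\ref{cohesion}) gives $B\le A(1/2+1/K)$, so the square bracket is at least
$A(1-3\tau/2)-A\tau/K$. The positive and negative parts of $1-3\tau/2$ have
integrals $1/3$ and $1/12$. Its integral against $\eta''$ is thus nonnegative,
and the remaining term contributes at least $-2aA$.

The bunch at $\rho$ does not contribute to $\dot F$, since $\chi=0$ there. The
sum of $A+B$ over the bunches outside it telescopes, and is at most $1/\rho$.
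Put $G=\chi\,\eta'(y)$, and assign the first two terms of (\ref{jump}) to the
adjoining terraces. Each terrace then contributes
$\int G\psi_{ss}\,ds-[G\psi_s]=-\int G_s\psi_s\,ds$. Including the motion of
the weight and using (\ref{Y}), we arrive at
\begin{equation}
\dot F\le\sum_{\rm terraces}\left\{-\int G_s\psi_s\,ds
-\frac v{\rho^3n_*}\int\chi'\eta\,r^2ds\right\}+Ca\;.
\label{dF}
\end{equation}
The sum runs over the terraces outside $\rho$. On the right side we may replace
$Y$ by $\sigma$ in the argument of $\chi$, at a total cost $O(a)$.

On each terrace the first term in braces equals $\int\psi\,G_{ss}\,ds$. The
regular part of $G_{ss}$ is
\[
\chi''\eta'+(2\chi'n+\chi n_s)\,\eta''\;.
\]
It is bounded for $s<s_L$, and is not positive for $s>s_L$, where
$n_s=-9t/r^3$. In addition there are two negative point masses. One is
$-3\chi n$, at a zero of $y$. The other is at $s_L$, where $n$ drops by
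$L|h_0'(L)|$.

Consider first a terrace contained in $[\sigma,\sigma+\delta]$. Let $s_0$ be
the point of the terrace where $|y|$ is smallest, and write the terrace as
$[s_0-p,s_0+q]$. Then $y<0$ to the left of $s_0$, $y>0$ to its right, and
$\chi(s_0)\ge p$. Up to factors $1+O(\delta)$ we have $n=n_*$, $r=\rho$ and
$\psi=(s-s_0+p)(s_0+q-s)/(2\rho)$. It follows that
\begin{align*}
\int\psi\,G_{ss}\,ds&\le\frac{n_*}{6\rho}
\left[4(p^3+3p^2q)+(q^3+3pq^2)-9p^2q+C\delta\,(p+q)^3\right],\\
\frac v{\rho^3n_*}\int\eta\,r^2ds&\ge\frac{n_*}{6\rho}\,(v-C\delta)(4p^3+q^3)\;.
\end{align*}
The inequality of the arithmetic and geometric means gives
$3p^2q\le3p^3+\frac49q^3$ and $3pq^2\le\frac94p^3+\frac43q^3$. The square
bracket is therefore at most $(\frac{25}9+C\delta)(4p^3+q^3)$. Since
$\frac{25}9<v$, such a terrace makes no positive contribution to (\ref{dF})
when $\delta$ is small.

For any other terrace, let $w$ be the length of its part in $s<s_L$. If $w=0$
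its contribution is not positive. Otherwise $\chi\ge\delta/2$ on the outer half
of that part. The slope of $y$ is bounded away from zero there, so
\begin{equation}
w^3\le C\int\chi\,\eta\,r^2ds\;,
\label{width}
\end{equation}
with the integral taken over the terrace. If the terrace ends at or before
$s_L$, then $\psi\le Cw^2$ and $\int\psi G_{ss}\,ds\le Cw^3$. If it extends
beyond $s_L$, then $\psi\le\psi(s_L)+Cw^2$ for $s<s_L$, and the point mass at
$s_L$ gives
\[
\int\psi\,G_{ss}\,ds\le Cw^3+(Cw-1/C)\,\psi(s_L)\le C'w^3\;.
\]
Altogether $\dot F\le CF+Ca$. The jumps of $Y$ can only decrease $F$, and
$F(0)=O(a^2)$. Hence $F\le Ca$. We apply the Cauchy--Schwarz inequality for
$s>Y+a$, and the boundedness of $y$ on the remaining interval, to obtain
\begin{equation}
\int_\rho^L|h_a-\tilde h|\,r\,dr\le CE\;,\qquad E\equiv\sqrt{a|\ln a|}\;.
\label{outer}
\end{equation}

Conservation of volume now locates the facet. Let $\zeta(s)$ be a smooth
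cutoff, equal to one for $s\le s_L-2\delta$ and to zero for $s\ge s_L-\delta$.
Equations (\ref{law}) and (\ref{bunch}) give
\[
\frac d{dt}\int\zeta\,(h_a-h)\,r\,dr=\int\zeta''\psi\,ds\;.
\]
A terrace which meets the support of $\zeta''$ either ends by $s_L$ or has
$w\ge\delta$. In both cases it contributes $O(w^3)$. By (\ref{width}) the right
side is $O(a)$. Together with (\ref{outer}), this yields
\begin{equation}
\int_0^{\max(\rho,R)}(h_a-h)\,r\,dr=O(E)\;.
\label{volume}
\end{equation}
If $\rho\ge R$, then $h_a-h\ge H_a-H-a$ throughout this range, and so
$H_a-H\le CE$. If $\rho\le R$, then $h_a-h\le H_a-H$ there, and so
$H_a-H\ge-CE$. On the other hand, by (\ref{average}),
\[
H_a-H=c\int_0^t(R^{-3}-\rho^{-3})\,dt+O(a)\;.
\]
The integral thus decreases whenever $H_a-H>CE$, and increases whenever
$H_a-H<-CE$. Therefore $H_a-H=O(E)$.

In either case $h_a-h$ in (\ref{volume}) is now bounded on one side by $O(E)$.
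It follows that $\int_0^L|h_a-h|\,r\,dr=O(E)$. Between $\rho$ and $R$, the
function $h_a$ is within $O(E)$ of both $H$ and $\tilde h$ in this integral
norm. Since the slope of $\tilde h$ is bounded away from zero,
$(\rho-R)^2=O(E)$. For small $a$ these bounds are strictly stronger than
(\ref{bootstrap}). The integral in (\ref{bootstrap}) and $R$ are continuous in
time, and $\rho$ is nondecreasing, so (\ref{bootstrap}) persists up to $T$.
This completes the proof of (\ref{main}).

How does this limit compare with the continuum gradient flow? Without repulsion
the latter is the fourth order total variation flow. Giga, Kuroda and
{\L}asica \cite{GKL} studied its radial solutions, which also have the outer
law $t/r^3$ and a jump at the facet edge. In that model $h_t=\nabla^2\mu$ with
$\mu=r^{-1}\partial_r(r\xi)$ continuous, where $|\xi|\le1$ and $\xi=1$ wherever
$h$ decreases. On the facet they find $\xi=3r/(2R)-r^3/(2R^3)$. This gives
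$\mu=3/R-2r^2/R^3$ and $\dot H=-8/R^3$. The gradient flow is thus described by
Eqs.\ (\ref{profile})--(\ref{solution}) with $c=8$, whereas step flow selects
$c=2.532\ldots$ For the mounds considered here, the whole macroscopic effect of
discreteness lies in this one number.

Evaluating the model takes two quadratures, whatever the number of steps. Its
scope is narrower than that of the numerical method of Ref.\ \cite{IK}. We have
not treated noncircular steps, deposition or attachment barriers. The repulsion
is sent to zero before the step height, and we make no claim about the opposite
order. The proof also requires an initial facet, although its radius may be
arbitrarily small.

We conclude with a truncated cone of unit slope, for which $W=(R^3-R_0^3)/3$.
Let $z$ be the depth of the facet below the apex of the complete cone. Up to
relative corrections of order $(R_0/R)^3$, Eq.\ (\ref{solution}) gives
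\begin{equation}
R=[3(2c-1)\,t]^{1/4}\approx1.869\,t^{1/4}\;,\qquad
t=\frac{27(2c-1)^3}{256\,c^4}\,z^4\approx0.172\,z^4\;,\qquad
b=\frac{c-2}{2c}\,z\approx0.105\,z\;.
\label{cone}
\end{equation}
The exponents were found in Ref.\ \cite{cone}. The prefactor in the second
relation fixes the collapse times. It is the weak repulsion value of the
quantity which Ref.\ \cite{MFAS} takes from simulations. The third relation
says that the cliff gains about one step for every ten layers removed. The
cliff is not the result of a bunching instability, which is absent in these
kinetics \cite{cone}. It forms because the facet emits a mean flux $c/(2R)$,
while the slope outside carries away only $1/R$.

For the same cone the gradient flow gives $R=(45\,t)^{1/4}$. Its facet radius
is too large by the factor
\[
\left(\frac{15}{2c-1}\right)^{1/4}=1.386\ldots
\]
Israeli and Kandel \cite{IK} found numerically that a model with a rounded cusp
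overestimates the facet of a decaying cone by about 40\%. Their Letter does not
give the strength of the repulsion, so the comparison is not a strict test, but
the value derived here agrees with theirs.

\end{document}
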